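\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\cardy}{\operatorname{cardy}}
\newcommand{\watts}{\operatorname{watts}}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\eps}{\varepsilon}
\newcommand{\om}{\omega}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Watts' formula as a harmonic conjugate of Cardy's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Watts' formula gives the limiting probability that one cluster of critical site percolation on the triangular lattice touches all four sides of a topological rectangle. The proofs by Dub\'edat and by Schramm both pass through SLE$_6$. We give a short proof on the lattice. We construct a discrete holomorphic function whose real part on one boundary arc is Watts' probability, and whose imaginary part on the whole boundary is determined by Cardy's probability. Its holomorphicity comes down to a table with five rows. The SLE$_6$ form of Watts' formula follows as a consequence.
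\end{abstract}

\maketitle

\section{Watts' formula}

In their numerical study of conformal invariance in percolation, Langlands, Pichet, Pouliot and Saint-Aubin (1992) recorded how often a rectangle is crossed horizontally, and how often it is crossed in both directions at once. Conformal field theory soon supplied a prediction for each frequency, the first due to Cardy (1992) and the second to Watts (1996). Smirnov (2001) proved Cardy's prediction for the model considered here, in which the faces of the hexagonal lattice are colored blue or yellow by independent fair coins.

Call a bounded Jordan domain with four boundary points $x_1,x_2,x_3,x_4$ in counterclockwise order a \emph{quad}. Let $\phi$ be the conformal map from the upper half-plane $\HH$ onto the domain that sends $0,1,\infty$ to $x_1,x_3,x_4$. The \emph{cross-ratio} of the quad is $s=\phi^{-1}(x_2)\in(0,1)$. The two predictions are
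\begin{align}
\cardy(s)&=\frac{\Gamma(2/3)}{\Gamma(4/3)\Gamma(1/3)}\,s^{1/3}\,{}_2F_1\Bigl(\frac13,\frac23;\frac43;s\Bigr),\label{e.cardy}\\
\watts(s)&=\cardy(s)-\frac{s}{\Gamma(1/3)\Gamma(2/3)}\,{}_3F_2\Bigl(1,1,\frac43;2,\frac53;s\Bigr).\label{e.watts}
\end{align}

Dub\'edat (2006) proved Watts' formula using an excursion decomposition of SLE. Schramm found a shorter argument, which Sheffield and Wilson (2011) wrote up and completed. It conditions SLE$_6$ on three boundary points, solves the resulting differential equation, and compares triple derivatives by computer algebra. To say anything about percolation, both proofs need the convergence of the exploration path to SLE$_6$.

We prove the percolation statement of Sheffield and Wilson, for all bounded Jordan domains (Theorem~\ref{t.watts}), with no use of SLE. The idea is that
\begin{equation}\label{e.Psi}
\Psi(s):=\watts(s)+i\sqrt3\,\bigl(\tfrac12-\cardy(s)\bigr)
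\end{equation}
is the boundary value of a holomorphic function which already exists on the lattice. Only in the last section do we invoke convergence to SLE$_6$, to deduce the continuum statement proved by Dub\'edat and Schramm.

The method owes much to two papers. From the proof of Cardy's formula by Khristoforov and Smirnov (2021) we take loop configurations with a defect, their grouping in triples around a vertex, and their coupling by symmetric difference. These ideas were developed further by Khristoforov, Skopenkov and Smirnov (2023). From Hongler and Smirnov (2011) we take a signed count of crossing interfaces, its control by the BK inequality, and the identification of a limit from its imaginary part. Hongler and Smirnov used Watts' formula as an input to their formula for the expected number of crossing clusters, and they asked what else can be computed without SLE. Earlier, Maier (2003) had suggested that the triangular symmetry of Watts' formula should help in proving it. What we add is the weight \eqref{e.f} below, for interfaces that may end anywhere on the boundary. We know of no earlier proof of Watts' formula that avoids SLE.

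\section{Outline of proof}

\begin{itemize}
\item Express the single and double crossing probabilities through \emph{chords}, the interfaces that run from boundary to boundary (Section~\ref{s.chords}).
\item Allow one interface to start at an interior point $z$, and let $F(z)$ be the mean of an explicit weight. Show that $F$ is discrete holomorphic and equicontinuous, and read off its boundary values (Section~\ref{s.F}).
\item By Cardy's formula, any limit of $F$ has the same imaginary part as $\Psi$ on the boundary. After adding a real constant it therefore equals $\Psi$, and the real parts give Watts' formula (Section~\ref{s.compare}).
\item Pass from lattice domains to Jordan domains (Section~\ref{s.perc}) and to SLE$_6$ (Section~\ref{s.sle}).
\end{itemize}

\section{Reduction to chord probabilities}\label{s.chords}

Let $\delta$ be the side length of the hexagons. A \emph{hexagonal quad} is a domain $\Omega$ bounded by a simple closed lattice path, with marked points at the midpoints of four boundary edges. An edge, vertex or midpoint in $\overline\Omega$ is \emph{inner} if it is not contained in $\partial\Omega$. Let $H_b$ be the event that a path of blue hexagons of $\Omega$ joins the arcs $[x_1,x_2]$ and $[x_3,x_4]$, and $V_b$ the event that one joins $[x_2,x_3]$ and $[x_4,x_1]$. Define $H_y$ and $V_y$ likewise for yellow. By duality, $V_y$ is the complement of $H_b$, and $H_y$ is the complement of $V_b$. Put
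\[
c=\Pr[H_b],\qquad w=\Pr[H_b\cap V_b].
\]
The inner edges that separate the two colors form disjoint loops and disjoint paths between boundary vertices. We call these paths \emph{chords}.

\begin{lemma}\label{l.chords}
A chord joins $(x_1,x_2)$ to $(x_3,x_4)$ with probability $c-w$. A chord joins $(x_2,x_3)$ to $(x_4,x_1)$ with probability $1-c-w$.
\end{lemma}

\begin{proof}
A chord of the first kind has a blue crossing along one side and a yellow crossing along the other. Conversely, between a blue and a yellow crossing the color changes an odd number of times along $(x_1,x_2)$, so one of the chords starting there must end on $(x_3,x_4)$. The first event is therefore $H_b\cap H_y=H_b\setminus V_b$. Likewise the second is $V_b\setminus H_b$, and $\Pr[V_b]=\Pr[V_y]=1-c$.
\end{proof}

We say that quads \emph{converge} if their four boundary arcs converge uniformly in suitable parametrizations. Every quad is a limit of hexagonal quads as $\delta\to0$: approximate its boundary by a simple polygon, and the polygon by a lattice path. We use three standard results.

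\begin{itemize}
\item[(A)] \emph{Cardy's formula} [Smirnov (2001); in this form, Khristoforov and Smirnov (2021), Theorem~1]. If hexagonal quads with $\delta\to0$ converge to a quad of cross-ratio $s$, then $\Pr[H_b]\to\cardy(s)$.
\item[(B)] \emph{The RSW and BK bounds} [see Bollob\'as and Riordan (2006)]. Let $U\subset U'$ be concentric discs with radii $r'>r\ge\delta$. Say that a connected set \emph{crosses} if it meets $U$ and is not contained in $U'$. The probability $\eps$ that a path of yellow hexagons crosses is at most $K(r/r')^\eta$, for absolute constants $K,\eta>0$. The probability that $k$ disjoint yellow paths cross is at most $\eps^k$.
\item[(C)] \emph{Rad\'o's theorem} [Pommerenke (1992), Chapter~2]. If quads converge, then their maps $\phi$ converge uniformly on $\overline\HH=\HH\cup\R$, and their cross-ratios converge.
\end{itemize}

\section{A discrete holomorphic function}\label{s.F}

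\subsection{Configurations with a source}

Fix $\Omega,x_1,x_3,x_4$, and use $\phi$ to identify $\partial\Omega\setminus\{x_4\}$ with $\R$. The marked points cut the boundary into three \emph{sides},
\[
L=(-\infty,0),\qquad M=(0,1),\qquad R=(1,\infty).
\]
A \emph{source} is the midpoint of any edge in $\overline\Omega$, other than $x_1,x_3,x_4$. A \emph{configuration with source $z$} is a set $\xi$ of halves of inner edges, in which every inner vertex and inner midpoint has even degree, except that $z$ has odd degree if it is inner. Nothing is required at boundary vertices.

All degrees are at most two. So if $z$ is inner, $\xi$ is a disjoint union of loops, chords, and one path from $z$ to a boundary vertex $p$, which we call the \emph{tail}. If $z\in\partial\Omega$, we let the tail be the single point $p=z$. In that case the configurations are exactly the interface sets of colorings of $\Omega$, each arising from two colorings.

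Let $\pi$ be a simple path of half-edges in $\overline\Omega$ from $z$ to another source $z'$. Adding the inner half-edges of $\pi$ modulo two is a bijection between the configurations with source $z$ and those with source $z'$. In particular, all sources have equally many configurations.

\subsection{The weight}

We classify chords by the sides on which they end. A chord with ends $q<q'$ \emph{covers} $p$ if $q<p<q'$. Since chords are disjoint, an $LM$ chord and an $MR$ chord cannot both cover $p$. With $\om=e^{i\pi/3}$, define
\[
\chi(\xi)=\begin{cases}
\om^{2}&\text{if an $LM$ chord covers $p$,}\\
\om^{-2}&\text{if an $MR$ chord covers $p$,}\\
\om,\ 0,\ \om^{-1}&\text{otherwise, according as $p\in L$, $M$, $R$,}
\end{cases}
\]
and
\begin{equation}\label{e.f}
f(\xi)=\chi(\xi)+\#\{LR\text{ chords not covering }p\}-\#\{LR\text{ chords covering }p\}.
\end{equation}
Let $\nu$ be the expected number of $LR$ chords in percolation on $\Omega$, and set
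\[
F(z)=\mathbb E f(\xi)+\nu+\tfrac12,
\]
where $\xi$ is a uniformly random configuration with source $z$.

\begin{lemma}\label{l.boundary}
We have $|\Im F|\le\sqrt3/2$ everywhere, $\Im F=\sqrt3/2$ on $L$, and $\Im F=-\sqrt3/2$ on $R$. For a source $x_2\in M$,
\[
F(x_2)=w+i\sqrt3\,\bigl(\tfrac12-c\bigr),
\]
where $c$ and $w$ refer to the quad $(\Omega;x_1,x_2,x_3,x_4)$.
\end{lemma}

\begin{proof}
Only $\chi$ contributes to $\Im F$. It lies in $\{\om,\om^2\}$ if $p\in L$, and in $\{\om^{-1},\om^{-2}\}$ if $p\in R$. If $p=x_2\in M$, then every $LR$ chord covers $p$, so Lemma~\ref{l.chords} gives
\[
F(x_2)=\om^2(1-c-w)+\om^{-2}(c-w)+\tfrac12=w+i\sqrt3\,\bigl(\tfrac12-c\bigr).\qedhere
\]
\end{proof}

\subsection{Discrete holomorphicity}

\begin{lemma}\label{l.holo}
If $z_0,z_1,z_2$ are the midpoints of the edges at an inner vertex $v$, then
\begin{equation}\label{e.holo}
\sum_{j=0}^2(z_j-v)F(z_j)=0.
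\end{equation}
\end{lemma}

\begin{proof}
Number the $z_j$ counterclockwise, so that $z_j-v$ is proportional to $\om^{2j}$. Consider a set of halves of inner edges in which $v$ is the only inner vertex or midpoint of odd degree. Adding the half-edge $vz_j$ modulo two gives a configuration $\xi_j$ with source $z_j$, and every configuration with source $z_j$ arises exactly once in this way. Since $1+\om^2+\om^4=0$, it suffices to prove
\begin{equation}\label{e.triple}
f(\xi_0)+\om^2f(\xi_1)+\om^4f(\xi_2)=0.
\end{equation}
This holds whenever the three weights are equal, and it is unaffected by adding a common constant to them or by renumbering cyclically.

If $v$ has degree one, or if two of the three paths leaving $v$ close up into a loop, then the $\xi_j$ have the same chords and the same $p$. Their weights are equal.

Otherwise the paths through $z_0,z_1,z_2$ end at three boundary points in counterclockwise order, and we may assume that these are $p_0<p_1<p_2$. In $\xi_j$ the tail ends at $p_j$, and a \emph{new} chord joins the other two points. It covers $p_j$ only when $j=1$. The remaining, \emph{old} chords are common to the $\xi_j$, and each covers all of the $p_j$ or none. The old $LR$ chords thus contribute a common constant, which we drop.

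If an old $LM$ or $MR$ chord covers the $p_j$, then it determines $\chi$, no new chord is of type $LR$, and the weights are equal. If there is no such chord and the $p_j$ lie on one side, the weights are again equal. These are the remaining cases:
\[
\begin{array}{c|ccc}
\text{sides of }p_0,p_1,p_2&f(\xi_0)&f(\xi_1)&f(\xi_2)\\ \hline
LLM\text{ or }LMM&\om&\om^2&0\\
MMR\text{ or }MRR&0&\om^{-2}&\om^{-1}\\
LLR&\om+1&\om-1&\om^{-1}\\
LRR&\om&\om^{-1}-1&\om^{-1}+1\\
LMR&\om&-1&\om^{-1}
\end{array}
\]
Each row satisfies \eqref{e.triple}, because $\om^3=-1$ and $\om=1+\om^2$. Geometrically, each row lists the vertices of an equilateral triangle counterclockwise.
\end{proof}

\subsection{Continuity}

\begin{lemma}\label{l.cont}
Let $U\subset U'$ and $\eps$ be as in \textup{(B)}, with $\eps\le1/2$. Let the sources $z,z'$ be joined by a simple path $\pi$ of half-edges in $\overline\Omega\cap U$. Suppose that either
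\begin{enumerate}
\item[(i)] $U'\subset\Omega$, or
\item[(ii)] $z'\in\partial\Omega$, and $U'\cap\partial\Omega$ is contained in one side.
\end{enumerate}
Then $|F(z)-F(z')|\le10\eps$.
\end{lemma}

\begin{proof}
Take a uniform configuration with any given source, and condition on its tail. The rest is uniform among the interface sets of colorings that avoid the tail. An interface set avoids the tail exactly when all hexagons meeting the tail have the same color. So we can sample the rest by coloring those hexagons blue and all the others independently.

This yellow set is stochastically smaller than in percolation, and every chord has a yellow path along it. Hence some chord crosses with probability at most $\eps$. The $LR$ chords are nested, so a yellow cluster borders at most two of them. By (B), the expected number of crossing $LR$ chords is at most $2\sum_{k\ge1}\eps^k\le4\eps$.

Now couple uniform configurations $\xi,\xi'$ with sources $z,z'$ by adding $\pi$, and let their tails end at $p,p'$. The chords that avoid $\pi$ are common to both configurations. Such a chord covers $p$ if and only if it covers $p'$, since it is disjoint from the connected set formed by $\pi$ and the two tails. Under (i) or (ii), every $LR$ chord that meets $\pi$ crosses. So the means of $f-\chi$ for the two sources differ by at most $8\eps$.

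Suppose that no chord of $\xi'$ crosses. The boundary ends of the tail of $\xi'$ and of its chords meeting $\pi$ then lie on a single side: in case (i) the only such end is $p'$, and in case (ii) they all lie in $U'$. Each corresponding end for $\xi$ is one of these points or lies on $\pi$, so it is on that same side. Thus $p$ and $p'$ are on the same side, and all $LM$ and $MR$ chords avoid $\pi$. It follows that $\chi(\xi)=\chi(\xi')$. As $|\chi|\le1$, the means of $\chi$ differ by at most $2\eps$.
\end{proof}

\section{Comparison of boundary values}\label{s.compare}

We first check that $\Psi$ has the boundary behavior found in Lemma~\ref{l.boundary}.

\begin{lemma}\label{l.Psi}
The function $\Psi$ in \eqref{e.Psi} extends continuously to $\overline\HH$ and holomorphically to $\HH$. Its imaginary part is bounded, and equals $\sqrt3/2$ on $L$ and $-\sqrt3/2$ on $R$.
\end{lemma}

\begin{proof}
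Write $\mathrm B$ for the beta function. Differentiating the series \eqref{e.cardy} gives
\[
\cardy'(s)=\frac{(s(1-s))^{-2/3}}{\mathrm B(1/3,1/3)},
\]
so $\cardy(0)=0$ and $\cardy(1)=1$. The derivative of $s\,{}_3F_2(1,1,\frac43;2,\frac53;s)$ is $y(s)=\sum y_ks^k$, where $y_0=1$ and $(k+\frac23)y_k=(k+\frac13)y_{k-1}$. This recursion says that $s(1-s)y'+\frac23(1-2s)y=\frac23$, that is,
\[
\bigl((s(1-s))^{2/3}y\bigr)'=\tfrac23(s(1-s))^{-1/3}.
\]
Put $I(s)=\mathrm B(\frac23,\frac23)^{-1}\int_0^s(t(1-t))^{-1/3}\,dt$, so that $I(1)=1$. Since $\mathrm B(\frac13,\frac13)\mathrm B(\frac23,\frac23)=3\Gamma(\frac13)\Gamma(\frac23)$, formula \eqref{e.watts} becomes $\watts'=(1-2I)\cardy'$. Therefore
\[
\Psi'=2(\om^{-1}-I)\cardy'.
\]
This extends to $\HH$, with integrable singularities at $0$ and $1$.

On $L$ we have $\cardy'\in\om^{-2}\R$, while $I$ and $\om^{-1}=-\om^2$ lie in $\om^2\R$. On $R$ we have $\cardy'\in\om^2\R$, while $I-1$ and $\om^{-1}-1=-\om$ lie in $\om\R$. So $\Psi'$ is real on both, and $\Im\Psi$ keeps the values $\pm\sqrt3/2$ that it takes at $0$ and $1$. Finally, $\Psi'(\zeta)=O(1/|\zeta|)$ at infinity. Hence $\Psi$ varies by a bounded amount along large semicircles, and $\Im\Psi$ is bounded.
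\end{proof}

\begin{theorem}\label{t.lattice}
If hexagonal quads $\Omega_n$ with mesh tending to zero converge to a quad $D$ of cross-ratio $s$, then $\Pr[H_b\cap V_b]\to\watts(s)$.
\end{theorem}

\begin{proof}
Let $\phi_n$ and $F_n$ belong to $\Omega_n$, and $\phi$ to $D$. For $\zeta\in X:=\overline\HH\setminus\{0,1\}$, let $z_n(\zeta)$ be a midpoint nearest to $\phi_n(\zeta)$, chosen on the boundary when $\zeta$ is real. Put $G_n(\zeta)=F_n(z_n(\zeta))$. On each compact subset of $X$ this is defined for large $n$.

Fix $\zeta\in X$. A small disc $U'$ about $\phi(\zeta)$ satisfies (i) or (ii) of Lemma~\ref{l.cont} for all large $n$, with $z'=z_n(\zeta)$. Given a smaller concentric disc $U$, (C) provides a connected neighborhood $N$ of $\zeta$ in $X$ such that, for large $n$, all hexagons meeting $\phi_n(N)$ lie in $U$. Their edges supply the path $\pi$. So Lemma~\ref{l.cont} and (B) make $\limsup_n\sup_N|G_n-G_n(\zeta)|$ as small as we wish. Moreover $G_n(1/2)$ is bounded, by Lemma~\ref{l.boundary}, and $X$ is connected. By the Arzel\`a--Ascoli argument, every subsequence of $(G_n)$ has a further subsequence converging locally uniformly on $X$ to a continuous function $G$.

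Sum \eqref{e.holo} over the vertices inside a triangle whose sides run along the triangular lattice of hexagon centers. Midpoints inside the triangle cancel. What remains is a fixed multiple of a Riemann sum for the contour integral of $F_n$. Hence $G\circ\phi^{-1}$ integrates to zero around every triangle in $D$ with sides in these three directions. Such triangles suffice for Morera's theorem, so $G$ is holomorphic in $\HH$.

By Lemmas~\ref{l.boundary} and~\ref{l.Psi} and by (A), the harmonic function $\Im(G-\Psi)$ is bounded and vanishes on $\R\setminus\{0,1\}$. It is therefore zero, and $G-\Psi$ is a real constant. Since $0\le w\le c$, we have $0\le\Re G(t)\le\cardy(t)$ for $0<t<1$. Letting $t\to0$ shows that the constant is zero.

Thus $G_n\to\Psi$ locally uniformly on $X$. The cross-ratios $s_n$ of $\Omega_n$ tend to $s$, so $\Pr[H_b\cap V_b]=\Re G_n(s_n)\to\watts(s)$.
\end{proof}

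The function $\frac{\sqrt3}{\pi}\int_0^1\log\frac{\zeta-t}{t}\,d\cardy(t)-i\frac{\sqrt3}2$ has the same bounded imaginary part as $\Psi$, and the same value at $0$. So the relation between the two formulas can also be written
\[
\watts(s)=\frac{\sqrt3}{\pi}\int_0^1\log\frac{|s-t|}{t}\,d\cardy(t).
\]

\section{Percolation statement}\label{s.perc}

It remains to remove the lattice approximation of the domain. We use the usual comparison with slightly longer and slightly shorter quads, as in Bollob\'as and Riordan (2006), Chapter~7.

\begin{theorem}\label{t.watts}
Let $D$ be any quad, with cross-ratio $s$, and let $B$ be the union of the closed blue hexagons at mesh $\delta$. As $\delta\to0$, the probability that some connected component of $B\cap\overline D$ meets all four arcs $(x_1,x_2)$, $(x_2,x_3)$, $(x_3,x_4)$, $(x_4,x_1)$ tends to $\watts(s)$.
\end{theorem}

\begin{proof}
Let $H$ be the event that a component meets $(x_1,x_2)$ and $(x_3,x_4)$, and define $V$ similarly for the other two arcs. Continua in $\overline D$ joining the two pairs of opposite arcs must intersect, so the event in the theorem is $H\cap V$.

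By the Schoenflies theorem, there is a homeomorphism of the plane taking $[-1,1]^2$ to $\overline D$, with the vertical sides going to $[x_1,x_2]$ and $[x_3,x_4]$. For $|t|<1$, let $D^t$ be the quad corresponding to
\[
[-1-t,\,1+t]\times[-1+t,\,1-t].
\]
Its cross-ratio $s^t$ tends to $s$ as $t\to0$, by (C). Choose hexagonal quads $\Omega^t_\delta$ converging to $D^t$.

A lengthwise crossing of a longer, narrower rectangle contains a crossing of a shorter, wider one. The same holds after small uniform perturbations of their sides. Also, the blue hexagons meeting a continuum in $B$ contain a path that stays within $2\delta$ of it. So for fixed $t>0$ and small $\delta$, both $H$ and $H_b(\Omega^0_\delta)$ contain $H_b(\Omega^t_\delta)$ and are contained in $H_b(\Omega^{-t}_\delta)$. By (A),
\[
\limsup_{\delta\to0}\Pr\bigl[H\,\triangle\,H_b(\Omega^0_\delta)\bigr]\le\cardy(s^{-t})-\cardy(s^t),
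\]
and the right side tends to zero with $t$. The same argument applies to $V$ and $V_b(\Omega^0_\delta)$. Now apply Theorem~\ref{t.lattice} to $\Omega^0_\delta$.
\end{proof}

\section{SLE statement}\label{s.sle}

The proof of Watts' formula is now complete. We close by deducing its SLE$_6$ form. The translation through tripods is the one used by Dub\'edat (2004), who credits Werner, and by Sheffield and Wilson (2011). We run it in the opposite direction.

\begin{theorem}\label{t.sle}
Let $x_1<x_2<x_3<x_4$ be real numbers, and put $s=\frac{(x_2-x_1)(x_4-x_3)}{(x_3-x_1)(x_4-x_2)}$. Let $\gamma$ be chordal SLE$_6$ in $\HH$ from $x_2$ to $\infty$, and let $\sigma$ be its first hitting time of $\R\setminus(x_1,x_3)$. The probability that $\gamma(\sigma)\in(x_3,x_4)$, and that $\gamma$ hits the leftmost point of $\R\cap\gamma[0,\sigma)$ before the rightmost one, is $\frac12(\cardy(s)+\watts(s))$.
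\end{theorem}

\begin{proof}
Map $\HH$ conformally onto an equilateral triangle with sides along rows of hexagons, keeping the names of the boundary points. Approximate it by triangular arrays of hexagons $\Omega_n$. Let $\gamma_n$ be the exploration path from $x_2$ to $\infty$, with the exterior blue on its left and yellow on its right. Let $\sigma_n$ be its first hitting time of $\partial\Omega_n\setminus(x_1,x_3)$. Let $\alpha_n$ and $\beta_n$ be its last visits to $[x_1,x_2]$ and $[x_2,x_3]$ up to that time. Define $\alpha$ and $\beta$ in the same way for $\gamma$.

Write $T_b$ for the event that a blue cluster touches $[x_1,x_2]$, $[x_2,x_3]$ and $[x_3,x_4]$, and $T_y$ for its yellow version. By planarity these events are disjoint. The event $H_b$ occurs exactly when $\gamma_n(\sigma_n)\in[x_3,x_4]$. In that case, if $\alpha_n<\beta_n$, the blue hexagons along $\gamma_n[\alpha_n,\sigma_n]$ realize $T_b$. If instead $\beta_n<\alpha_n$, the yellow hexagons along $\gamma_n[\beta_n,\sigma_n]$ realize $T_y$. Hence
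\begin{equation}\label{e.tripod}
T_b=\{\gamma_n(\sigma_n)\in[x_3,x_4],\ \alpha_n<\beta_n\},
\end{equation}
and, by color symmetry, $T_b\cup T_y=H_b\cup H_y$. This gives $2\Pr[T_b]=2c-(c-w)$, which tends to $\cardy(s)+\watts(s)$.

By Camia and Newman (2007), $\gamma_n$ converges in law to $\gamma$ in the uniform metric on curves. Couple and parametrize the curves so that $\gamma_n\to\gamma$ uniformly almost surely, with $\gamma$ constant on no interval. Almost surely $\gamma$ misses $x_1,x_3,x_4$, never returns to $x_2$, and hits the boundary on both sides of $x_2$ at arbitrarily small times [Lawler (2005), Chapter~6].

We control boundary visits by the standard three-arm argument [see Werner (2007)]. Three arms of alternating colors cross a half-plane annulus of radii $r<r'$ with probability $O((r/r')^2)$. For fixed $r'$, the probability that this happens anywhere along $\partial\Omega_n$ is therefore $O(r)$, uniformly in large $n$. Such arms are present whenever two disjoint pieces of $\gamma_n$ cross the annulus without touching the boundary. Letting $r\to0$ has two consequences.

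First, almost surely $\gamma$ visits no boundary point twice. Otherwise $\gamma_n$ would cross such an annulus four times, and the middle two crossings would avoid the boundary. So on each side the visits of $\gamma$ move away from $x_2$, and $\gamma(\alpha)$ and $\gamma(\beta)$ are the two extreme points in the theorem.

Second, for each open time interval with rational ends, the probability that $\gamma$ visits the boundary during it while $\gamma_n$ does not tends to zero. Along a subsequence, then, the boundary times of $\gamma$ are almost surely exactly the limits of boundary times of $\gamma_n$. Since $\gamma(\sigma),\gamma(\alpha),\gamma(\beta)$ are not marked points, it follows that $\sigma_n\to\sigma$, $\alpha_n\to\alpha$ and $\beta_n\to\beta$, with $\alpha\ne\beta$. The indicator of \eqref{e.tripod} thus converges almost surely to the indicator of the event in the theorem.
\end{proof}

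\end{document}
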